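\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\newtheorem*{example}{Example}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\distortion}{distortion}
\DeclareMathOperator{\fav}{top}
\newcommand{\Bin}{B_{\mathrm{in}}}
\newcommand{\Bout}{B_{\mathrm{out}}}
\newcommand{\Mopt}{M^*}
\newcommand{\Mhat}{\widehat M}

\title{A Short Proof of Optimal Distortion for\\ Learning-Augmented Matching on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ agents and $n$ items lie at unknown points of a line. A mechanism sees how each agent ranks the items by distance, together with a predicted matching of unknown quality. Hastings and Richter (2026) gave a mechanism whose output costs no more than the prediction and no more than three times the optimum, for every top-$k$ cost.

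We give a short, self-contained proof of their theorem, for the same mechanism. Both bounds come from one lemma about sorting. For the factor $3$, we move every item to a top choice, which costs at most twice the optimum. After this move, the mechanism's output is the sorted version of an explicit assignment in which no agent pays more than in the optimum.
\end{abstract}

\section{Introduction}

Schools, dormitories and public housing are commonly allocated from ranked lists. A list says which of two options a participant prefers, but not by how much, so a mechanism that reads only the lists may miss the best allocation. The \emph{distortion} of a mechanism is the worst-case factor lost in this way \citep{PR06}. In the metric version of the model, costs are distances in a hidden metric space \citep{ABP15}.

For matching on the line, the best deterministic distortion is $3$, attained by the \emph{OrderMatch} mechanism of \citet{FGLRV25}. They asked whether a prediction could help. \citet{HR26} showed that it can, with no loss in the worst case. Given a predicted matching, their variant of OrderMatch is optimal when the prediction is optimal (\emph{$1$-consistency}) and has distortion $3$ whatever the prediction (\emph{$3$-robustness}).

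The mechanism takes a few lines to state, but its robustness proof is long. That proof, the only one we know of, partitions the agents and items into blocks and defines left and right defects. It removes the defects in two phases of swaps, maintaining counting inequalities which guarantee that swap partners exist. It then bounds each edge of the resulting matching in four cases, two of which split further. Is there a more direct reason for the factor $3$?

\subsection{Our Contributions}

We reprove the main theorem of \citet{HR26} in full (Theorem~\ref{thm:main}): if the prediction has top-$k$ distortion $\eta_k$, the output has top-$k$ distortion at most $\min\{\eta_k,3\}$. We also reprove their bound for the whole prediction-free family from which the mechanism selects (Theorem~\ref{thm:three}). The mechanisms and the statements are theirs. Our contribution is the proof, which uses no outside result.

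The new step is to \emph{move the items before comparing matchings}. Each item is sent to some agent's top choice, and a single triangle inequality charges this move to twice the optimum. In the moved instance we write down an assignment that is no worse than the optimum for any agent, and the output is obtained from it by sorting. The sorting lemma needed here (Lemma~\ref{lem:sort}) also gives consistency and the optimality of the left-to-right matching. The blocks, defects, counting invariant and edge-by-edge case analysis are no longer needed. All that remains of them is a one-paragraph check of the lemma's hypothesis.

\subsection{Related Work}

\paragraph{Ordinal Matching.}
The metric distortion of matching was first studied by \citet{CFFHT24}. In general metrics, \citet{ACR23} proved a lower bound of $\Omega(\log n)$, and \citet{CHHHR26} recently obtained a randomized upper bound of $O(n^{\log_4 3})$. When the item locations are known, \citet{AZ21} achieve distortion $3$ by moving each \emph{agent} to its top choice. Our move of the items adapts their idea, but it is made only in the analysis and depends on the optimal matching. Splitting $3$ into one share for the agent and two for the item follows \citet{FGLRV25} and \citet{HR26}.

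\paragraph{Learning-Augmented Framework.}
Consistency and robustness are the standard measures for algorithms with predictions \citep{LV21}. In metric voting, improving the first forces a loss in the second \citep{BFGT24}, in contrast with the theorem proved here.

\paragraph{Rearrangements and Order Recovery.}
Lemma~\ref{lem:sort} isolates the adjacent-swap argument that \citet{HR26} use for consistency. The underlying principle is classical: containment of inversion sets is the weak order on permutations \citep[Chapter~3]{BB05}, and rearrangement inequalities can be proved one transposition at a time (see, e.g., \citealp{HPS77,V90}). Recovering the order of points on a line from rankings is studied by \citet{DF94} and \citet{EF14}. We give a short argument for the special case that the mechanism needs.

\section{Preliminaries}\label{sec:prelims}

There is a set $A$ of $n$ agents and a set $B$ of $n$ items. An \emph{instance} $\sigma$ gives each agent $a$ a strict ranking $\succ_a$ of $B$. We write $\fav(a)$ for the first item in this ranking, and $b\succeq_a c$ if $b=c$ or $b\succ_a c$.

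\paragraph{Line metrics.}
Agents and items occupy distinct points of $\mathbb R$, and we identify them with their coordinates. The resulting metric $d$ is \emph{consistent} with $\sigma$ if $b\succ_a c$ implies $|a-b|\le|a-c|$. The set $\rho(\sigma)$ of consistent line metrics is assumed to be nonempty.

\paragraph{Distortion.}
All matchings are perfect, and $M(x)$ denotes the partner of an agent or item $x$. The top-$k$ cost $\cost_k(M,d)$ is the sum of the $k$ largest distances $|a-M(a)|$, and
\[
\distortion_k(M,\sigma)=\sup_{d\in\rho(\sigma)}\frac{\cost_k(M,d)}{\min_{M'}\cost_k(M',d)}.
\]

\paragraph{Matching with predictions.}
A learning-augmented mechanism maps $\sigma$ and a predicted matching $\Mhat$ to a matching. Its \emph{robustness} is the supremum of the ratio above, for its output, over all $\sigma$, $\Mhat$ and $d\in\rho(\sigma)$. Its \emph{consistency} is the same supremum restricted to metrics in which $\Mhat$ is optimal.

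\paragraph{Placements.}
From now on, fix $d\in\rho(\sigma)$ and $k\in[n]$. A \emph{placement} is any map $f\colon A\to\mathbb R$, not necessarily injective. Every matching is a placement. We put
\[
\cost(f)=\bigl\|(a-f(a))_{a\in A}\bigr\|,
\]
where $\|u\|$ is the sum of the $k$ largest absolute values of the coordinates of $u$. We use only that $\|\cdot\|$ is a norm, is invariant under permuting coordinates, and is monotone in their absolute values. The upper bounds below therefore hold verbatim for every monotone symmetric norm.

\subsection{Preliminary Lemmas}

\paragraph{Uncrossing.}
The first lemma is standard. Its short proof is in Appendix~\ref{app:prelims}.

\begin{lemma}[Uncrossing]\label{lem:uncross}
Let $a<a'$ be agents and let $x\le x'$. If a placement sends $a$ to $x'$ and $a'$ to $x$, then exchanging these two values does not increase its cost.
\end{lemma}

\paragraph{Sorting along a list.}
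A mechanism does not know the true order of the agents, so it sorts along a list that may be partly wrong. This does no harm if the list is right about every pair that the sorting reverses.

\begin{lemma}[Sorting]\label{lem:sort}
Let $a_1,\dots,a_m$ be distinct agents, and let $g$ be a placement such that
\begin{equation}\label{eq:star}
i<j\ \text{ and }\ g(a_i)>g(a_j)\quad\Longrightarrow\quad a_i<a_j. \tag{$*$}
\end{equation}
Let $f$ be obtained from $g$ by permuting the values on $a_1,\dots,a_m$ so that $f(a_1)\le\dots\le f(a_m)$. Then $\cost(f)\le\cost(g)$.
\end{lemma}

\begin{proof}
Each ordering of $a_1,\dots,a_m$ defines a placement: the $p$th agent in the ordering receives the $p$th smallest value $f(a_p)$, and unlisted agents keep their values. Ordering by $g$-value, with ties broken by index, defines $g$. Ordering by index defines $f$.

Pass from the first ordering to the second by bubble sort: while some $a_j$ immediately precedes some $a_i$ with $i<j$, exchange them. An exchange changes the relative order of no other pair, so $a_j$ preceded $a_i$ from the start. Hence $g(a_j)<g(a_i)$, and \eqref{eq:star} gives $a_i<a_j$. The exchange hands $a_i$ the smaller of the two values, so by Lemma~\ref{lem:uncross} it does not increase the cost.
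\end{proof}

\paragraph{Optimal matching.}
Let $\Mopt$ match the $i$th agent from the left to the $i$th item from the left, for every $i$. If all agents are listed from left to right, then every matching satisfies \eqref{eq:star} and sorts to $\Mopt$. Thus $\Mopt$ is optimal, as observed by \citet{FGLRV25}.

\section{Matching without Predictions}\label{sec:line}

We first describe the prediction-free family of \citet{HR26}, and then show that each of its members has distortion at most $3$.

\subsection{OrderMatch with Reserved Outliers}

\paragraph{Ordering the items.}
Let $B_+=\{\fav(a):a\in A\}$, and let $b_\ell$ and $b_r$ be its leftmost and rightmost items (possibly equal). Define
\[
\Bin=\{b\in B: b\succeq_a b_\ell\text{ or }b\succeq_a b_r\text{ for some }a\in A\},
\qquad \Bout=B\setminus\Bin.
\]
The items of $\Bout$ are the \emph{outliers}. A set of items is \emph{consecutive} if it contains every item lying between two of its members, and likewise for agents. The next lemma is proved in Appendix~\ref{app:line}.

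\begin{lemma}[Item order]\label{lem:items}
The set $\Bin$ is consecutive and contains $B_+$. This set and its left-to-right order, up to reversal, can be computed from $\sigma$ in polynomial time.
\end{lemma}

Reflecting the line changes no distance, so we may assume that the computed order is the true one. Write it as $b_1<\dots<b_m$.

\paragraph{Top choices.}
We need two more elementary facts.

\begin{lemma}\label{lem:tops}
Let $a$ and $a'$ be agents.
\begin{enumerate}
\item[(i)] If $\fav(a)<\fav(a')$, then $a<a'$.
\item[(ii)] If $x\in B_+$ and $b\in\Bout$, then $|a-x|\le|a-b|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the midpoint $\mu$ of the two top choices satisfies $a\le\mu\le a'$, and $a\ne a'$. For (ii), $x$ lies in $[b_\ell,b_r]$ and $a$ ranks $b$ below both endpoints, so $|a-x|\le\max\{|a-b_\ell|,|a-b_r|\}\le|a-b|$.
\end{proof}

\begin{alg}[OrderMatch with Reserved Outliers; \citealp{HR26}]\label{alg:reserved}
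On input $\sigma$:
\begin{enumerate}
\item Compute $\Bout$ and the order $b_1,\dots,b_m$ of $\Bin$.
\item Match the outliers to distinct agents, arbitrarily. Call these agents \emph{reserved}.
\item List the other agents as $a_1,\dots,a_m$ with $\fav(a_1)\le\dots\le\fav(a_m)$, breaking ties arbitrarily.
\item Match $a_i$ to $b_i$ for every $i\in[m]$.
\end{enumerate}
\end{alg}

\begin{theorem}\label{thm:three}
Every possible output $M$ of Algorithm~\ref{alg:reserved} satisfies $\cost(M)\le3\cost(\Mopt)$. Hence $\distortion_k(M,\sigma)\le3$ for all $\sigma$ and $k$.
\end{theorem}

\subsection{Analysis of OrderMatch}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $A^*=\Mopt(\Bin)$. Since $\Bin$ is consecutive and $\Mopt$ preserves order, $A^*$ is a consecutive set of agents. Every agent outside $A^*$ is matched by $\Mopt$ to an outlier. By the definition of a top choice and Lemma~\ref{lem:tops}(ii),
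\begin{equation}\label{eq:cheap}
|a-x|\le|a-\Mopt(a)|\qquad\text{if } x=\fav(a),\ \text{ or if } a\notin A^*\text{ and }x\in B_+.
\end{equation}

\paragraph{Moving the items.}
Move each item $b$ to the point
\[
y(b)=\begin{cases}\fav(\Mopt(b))&\text{if }b\in\Bin,\\ \fav(M(b))&\text{if }b\in\Bout.\end{cases}
\]
For $a=\Mopt(b)$, inequality \eqref{eq:cheap} gives $|a-y(b)|\le|a-b|$. Therefore $|b-y(b)|\le2|b-\Mopt(b)|$ for every item $b$. Put $f(a)=y(M(a))$. As $a$ runs through the agents, $M(a)$ runs through the items, so the triangle inequality for the norm yields
\begin{equation}\label{eq:move}
\cost(M)\le\cost(f)+\bigl\|(b-y(b))_{b\in B}\bigr\|\le\cost(f)+2\cost(\Mopt).
\end{equation}
It remains to prove $\cost(f)\le\cost(\Mopt)$.

\paragraph{A cheap placement that sorts to $f$.}
The placement $f$ sends every reserved agent to its own top choice. Its other values, $f(a_i)=\fav(\Mopt(b_i))$, are the top choices of the agents of $A^*$, and they are nondecreasing in $i$ by Lemma~\ref{lem:tops}(i).

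We hand out these values differently. Let $\varphi\colon\{a_1,\dots,a_m\}\to A^*$ be the bijection that fixes every agent common to both sets and sends the remaining $a_i$, in list order, to the remaining agents of $A^*$, from left to right. Define
\[
g(a_i)=\fav(\varphi(a_i))\quad\text{for }i\in[m],\qquad g(a)=\fav(a)\quad\text{for reserved }a.
\]
Then $g(a)=\fav(a)$ for all $a\in A^*$, and every value of $g$ lies in $B_+$. So \eqref{eq:cheap} gives $\cost(g)\le\cost(\Mopt)$. Sorting $g$ along $a_1,\dots,a_m$ produces $f$. By Lemma~\ref{lem:sort}, the proof is complete once we check \eqref{eq:star}.

\paragraph{Checking \eqref{eq:star}.}
Suppose that $i<j$ and $g(a_i)>g(a_j)$, but $a_j<a_i$. The list has $\fav(a_i)\le\fav(a_j)$, so Lemma~\ref{lem:tops}(i) forces $a_i$ and $a_j$ to share a top choice $x$. They are not both in $A^*$, since then $g(a_i)=x=g(a_j)$. They are not both outside $A^*$, since then $\varphi(a_i)<\varphi(a_j)$ and so $g(a_i)\le g(a_j)$. Using Lemma~\ref{lem:tops}(i) again:
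\begin{itemize}
\item if only $a_i$ is in $A^*$, then $\fav(\varphi(a_j))<g(a_i)=x$, so $\varphi(a_j)<a_j<a_i$;
\item if only $a_j$ is in $A^*$, then $\fav(\varphi(a_i))>g(a_j)=x$, so $a_j<a_i<\varphi(a_i)$.
\end{itemize}
Either way, an agent outside $A^*$ lies between two agents of $A^*$. This is impossible because $A^*$ is consecutive.
\end{proof}

\begin{example}
The detour through $g$ is needed because $f$ may be worse than $\Mopt$ for individual agents. Take items at $-9,0,1,2$ and agents at $w=-3$, $p=0.1$, $q=1.1$, $s=2.1$. The only outlier is $-9$, and $A^*=\{p,q,s\}$. Suppose the outlier is reserved for $s$ and the list is $(p,w,q)$. On this list $f$ takes the values $(0,1,2)$, so $q$ pays $0.9$ instead of $0.1$. The placement $g$ takes the values $(0,2,1)$ and is no worse than $\Mopt$ for anyone. Uncrossing $w$ and $q$ turns $g$ into $f$.
\end{example}

\section{Matching with Predictions}\label{sec:predictions}

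The learning-augmented mechanism lets the prediction settle the two arbitrary choices in Algorithm~\ref{alg:reserved}.

\begin{alg}[OrderMatch with Predictions; \citealp{HR26}]\label{alg:pred}
On input $(\sigma,\Mhat)$, run Algorithm~\ref{alg:reserved} with the following choices.
\begin{itemize}
\item In Step 2, match each outlier $b$ to $\Mhat(b)$. The other agents then have their predicted items in $\Bin$.
\item In Step 3, list agents with the same top choice in the order of their predicted items.
\end{itemize}
\end{alg}

\subsection{Distortion of OrderMatch with Predictions}

\begin{theorem}[\citealp{HR26}]\label{thm:main}
Let $M$ be the output of Algorithm~\ref{alg:pred} on an instance $\sigma$ and a predicted matching $\Mhat$. For every $k\in[n]$ and $d\in\rho(\sigma)$,
\[
\cost_k(M,d)\le\min\bigl\{\cost_k(\Mhat,d),\ 3\cost_k(\Mopt,d)\bigr\}.
\]
In particular, $\distortion_k(M,\sigma)\le\min\{\eta_k,3\}$, where $\eta_k=\distortion_k(\Mhat,\sigma)$.
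\end{theorem}

\begin{proof}
The bound $3\cost(\Mopt)$ is Theorem~\ref{thm:three}. For the other bound, note that $M$ is obtained by sorting $\Mhat$ along $a_1,\dots,a_m$. If $i<j$ and $\Mhat(a_i)>\Mhat(a_j)$, the tie-breaking rule excludes $\fav(a_i)=\fav(a_j)$. So $\fav(a_i)<\fav(a_j)$, and $a_i<a_j$ by Lemma~\ref{lem:tops}(i). Thus $\Mhat$ satisfies \eqref{eq:star}, and Lemma~\ref{lem:sort} gives $\cost(M)\le\cost(\Mhat)$. To obtain the distortion bound, divide by $\cost(\Mopt)$ and take the supremum over $d$.
\end{proof}

\begin{corollary}\label{cor:both}
For every top-$k$ cost, Algorithm~\ref{alg:pred} has consistency $1$ and robustness $3$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives both upper bounds, and consistency cannot be below $1$. That robustness is not below $3$ is the known lower bound of \citet[Theorem~3.1 of the arXiv version]{FGLRV25}: for every $k\in[n]$, each deterministic ordinal mechanism has top-$k$ distortion at least $3$ on the line. It applies to Algorithm~\ref{alg:pred} with any fixed prediction.
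\end{proof}

\section{Discussion}

The proof gives consistency and robustness the same explanation: sorting by top choice only uncrosses. For consistency it is applied to the prediction. For robustness it is applied to $g$, which acts as a good prediction for the moved instance.

The proof also shows where the line is needed. Inequality \eqref{eq:move} holds in any metric space, provided that no agent is closer to an outlier than to any item of $B_+$. Beyond that property, the line is used only to recover the item order and to sort. It would be interesting to know whether an analogue of Lemma~\ref{lem:sort} gives consistency without loss of robustness in richer spaces, such as trees with few leaves.

\appendix

\section{AI Disclosure}
The proof and the text of this paper were produced by an AI model, Claude.

\section{Missing Proof from Section~\ref{sec:prelims}}\label{app:prelims}

\begin{proof}[Proof of Lemma~\ref{lem:uncross}]
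The exchange replaces the coordinates $(a-x',\,a'-x)$ of the displacement vector by $(a-x,\,a'-x')$. The two new numbers lie between the two old ones and have the same sum. So the new vector is a convex combination of the old vector and the old vector with these two coordinates transposed. Those two vectors have equal norms, and the claim follows by convexity.
\end{proof}

\section{Missing Proof from Section~\ref{sec:line}}\label{app:line}

\begin{proof}[Proof of Lemma~\ref{lem:items}]
If an item lies between two others, every agent is strictly closer to it than to at least one of the two. So every prefix of a ranking is consecutive. In particular, $a$ ranks items lower and lower as one moves away from $\fav(a)$ in either direction.

Let $P_r=\{b: b\succeq_a b_r\text{ for some }a\}$, and define $P_\ell$ in the same way from $b_\ell$. The set $P_r$ is a union of prefixes that all contain $b_r$, so it is consecutive and contains $B_+$. It has no item to the right of $b_r$, because $\fav(a)\le b_r$ for all $a$. Symmetrically, $P_\ell$ is consecutive, contains $B_+$, and has no item to the left of $b_\ell$. Hence $\Bin=P_\ell\cup P_r$ is consecutive, and $\Bin\setminus P_r$ lies to the right of $b_r$. Any agent with top choice $b_r$ therefore ranks $P_r$ from right to left and $\Bin\setminus P_r$ from left to right, which gives the order.

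It remains to find $b_\ell$ and $b_r$. The last choice in $B_+$ of any agent is one of them. An agent whose top choice is that item ranks the other one last in $B_+$. Interchanging the two labels amounts to reflecting the line, so it only reverses the computed order.
\end{proof}

\end{document}
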